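# A short proof that the zeros of $E_kE_\ell-E_{k+\ell}$ lie on the boundary of the fundamental domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reitzes, Vulakh and Young proved that, for large $k$ and $\ell$, all zeros of $E_kE_\ell-E_{k+\ell}$ in the standard fundamental domain lie on its boundary. We give a short proof that uses only the defining lattice sum and the valence formula. With sharper constants, the same proof covers all $k\ge\ell\ge10$.

## 1. Introduction

For even $n\ge4$ let
$$E_n(z)=\frac12\sum_{\gcd(c,d)=1}(cz+d)^{-n}.$$
Let $\mathcal F=\{z\in\mathbb H:|z|\ge1,\ |\operatorname{Re}z|\le\frac12\}$ and $\rho=e^{i\pi/3}$. We prove the following result.

**Theorem** ([RVY, Theorem 1.2]). *There is an effective constant $L$ such that, for all even $k\ge\ell\ge L$, every zero of $E_kE_\ell-E_{k+\ell}$ in $\mathcal F$ lies on the boundary of $\mathcal F$.*

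### Previous work

Reitzes, Vulakh and Young [RVY] count sign changes on the boundary, following Rankin and Swinnerton-Dyer [RS]. Their proof has two laborious parts. On the vertical sides they approximate $E_n$ in four ranges of $\operatorname{Im}z$, using the Jacobi theta function and its transformation law, the Fourier expansion, and bounds for incomplete gamma functions. They then find the last zeros near $\rho$ by a case analysis on $\ell \bmod 6$ and $k-\ell \bmod 12$, which involves first and second derivatives.

Xue and Zhu [XZ] settled the cases $\ell=4,6,8$. A 2023 Clemson dissertation [Cl] treats all $k\ge\ell\ge10$. According to its abstract, it follows [RVY] on the arc, refines their method on the sides, and uses a further argument for the zeros near $\rho$. Gun and Oesterlé [GO, §3] solve the analogous sign problem for $E_n'$ on the sides, using two different expansions according to the height.

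### What is new

The statement is known, and our contribution is the proof. We keep the sample points and the trigonometric main term of [RVY], and make three simplifications.

1. **There is no cancellation at the sample points.** At those on the side, all significant terms of the lattice sum for $E_\ell-1$ have real parts of the same sign (Lemma 2). This replaces all the asymptotic expansions.
2. **The arc and the side are one line.** On $\operatorname{Re}z=\frac12$, a single inequality handles both, for all residue classes (Lemma 3).
3. **The last zero need not be located.** A parity argument shows that it is on the boundary (Section 4).

Sections 2–4 contain the whole proof. We assume only the modularity of $E_n$, the standard description of the fundamental domain, and the valence formula [Se, Ch. VII]. The latter says that a nonzero modular form $f$ of weight $w$ satisfies
$$\operatorname{ord}_\infty f+\tfrac12\operatorname{ord}_if+\tfrac13\operatorname{ord}_\rho f+\sum_{P}\operatorname{ord}_Pf=\frac w{12},$$
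where $P$ runs over the other points of $\mathrm{SL}_2(\mathbb Z)\backslash\mathbb H$.

Section 5 is not needed for the Theorem. It shows that one may take $L=10$, which is the range of [Cl].

Throughout, $k\ge\ell\ge10$ are even, $D=k-\ell$, and $f=E_kE_\ell-E_{k+\ell}$.

## 2. The lattice sum on a half-line

We work on the half-line
$$z=\tfrac12+iy\quad(y\ge\tfrac12),\qquad \theta=\arg z\in[\tfrac\pi4,\tfrac\pi2),\qquad r=|z|^{-1}=2\cos\theta .$$
For $\theta\ge\pi/3$, the point $z$ runs along the right side of $\mathcal F$. For $\theta\le\pi/3$, it is equivalent to $1-1/z=e^{i(\pi-2\theta)}$, which runs along the arc from $i$ to $\rho$. So the points of the half-line are pairwise inequivalent, and none is equivalent to an interior point of $\mathcal F$.

Since $\bar z=1-z$, conjugation permutes the terms of $E_n(z)$, so $E_n(z)$ is real. Put
$$V=\{cz+d:\ c\ge1,\ \gcd(c,d)=1\}\setminus\{z,\,z-1\}.$$
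For $v=cz+d\in V$ we have $d\ne0$ and $c+d\neq0$. Define $x_v$ by
$$1+x_v=|v/z|^2=c^2+d(c+d)r^2. \tag{1}$$
Then
$$E_n(z)=1+r^n(2\cos n\theta+\varepsilon_n),\qquad \varepsilon_n=\sum_{v\in V}\Big(\frac{|z|}v\Big)^n,\qquad |\varepsilon_n|\le\sigma_n:=\sum_{v\in V}(1+x_v)^{-n/2}.$$
Multiplying out gives
$$f(z)=r^\ell(2\cos\ell\theta+\varepsilon_\ell)+r^k(2\cos k\theta+\varepsilon_k)+r^{k+\ell}(2\cos D\theta+\eta), \tag{2}$$
where $\eta=2\varepsilon_k\cos\ell\theta+2\varepsilon_\ell\cos k\theta+\varepsilon_k\varepsilon_\ell-\varepsilon_{k+\ell}$. Since $\varepsilon_{k+\ell}$ is the diagonal of the double sum $\varepsilon_k\varepsilon_\ell$,
$$|\eta|\le2\sigma_k+2\sigma_\ell+\sigma_k\sigma_\ell. \tag{3}$$

**Lemma 1.** *For $v=cz+d\in V$ we have $x_v>0$, and $x_v\ge1$ if $c\ge2$. For even $n\ge4$ we have $\sigma_n\le 44|z|^2/(n-2)$.*

*Proof.* First, $1+x_v\ge c^2y^2/|z|^2\ge c^2/2$. Next, since $|z|^2\ge\frac12$ and $c+d\ne0$,
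$$|z|^2x_v=(c^2-1)|z|^2+d(c+d)\ge\tfrac12\big((c+d)^2+d^2-1\big)\ge\tfrac12d^2>0 .$$
By Bernoulli's inequality,
$$(1+x_v)^{n/2}\ge(1+x_v)\Big(\frac n2-1\Big)x_v\ge\frac{(n-2)c^2d^2}{8|z|^2}.$$
Sum the reciprocals over $c\ge1$ and $d\ne0$, and use $16\zeta(2)^2<44$. ∎

High on the line, $\varepsilon_\ell$ need not be small. But where $z^\ell$ is real, it essentially reinforces the term $2\cos\ell\theta$.

**Lemma 2.** *Let $\theta=m\pi/\ell\in[\frac\pi3,\frac\pi2)$ with $m\in\mathbb Z$, and put $\xi=1.8\,\ell^{-2/3}$. Then $|z|\le\ell/6$, and*
$$(-1)^m\varepsilon_\ell\ge-\beta,\qquad\text{where}\qquad \beta:=\sum_{x_v>\xi}(1+x_v)^{-\ell/2}\le\ell^2(1+\xi)^{2-\ell/2}.$$

*Proof.* Put $\phi=\frac\pi2-\theta$. This is a multiple of $\pi/\ell$ in $(0,\frac\pi6]$, so $|z|^{-1}=2\sin\phi\ge6\phi/\pi\ge6/\ell$. Lemma 1 now gives $\sigma_4\le\ell^2$. The bound on $\beta$ follows, because $\beta\le(1+\xi)^{2-\ell/2}\sigma_4$.

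Since $z^\ell=(-1)^m|z|^\ell$, we have
$$(-1)^m\varepsilon_\ell=\sum_{v\in V}\operatorname{Re}\big((z/v)^\ell\big).$$
It therefore suffices to show that the terms with $x_v\le\xi$ are positive.

As $\xi<1$, such a term has $c=1$. Thus $v=h/2+iy$ with $h$ odd and $|h|\ge3$. Put $t=h/(2y)=h\tan\phi$. Then $\arg(z/v)=\arctan t-\phi$. Because $\ell\phi\in\pi\mathbb Z$ and $h-1$ is even,
$$\arg\big((z/v)^\ell\big)\equiv\ell(\arctan t-h\phi)\pmod{2\pi}.$$
Both $\arctan t$ and $h\phi=h\arctan(t/h)$ lie between $t-t^3/3$ and $t$. Moreover
$$t^2=\frac{h^2}{h^2-1}\cdot\frac{|z|^2}{y^2}\cdot x_v\le\frac98\cdot\frac43\cdot\xi=2.7\,\ell^{-2/3}.$$
Hence $\ell\,|\arctan t-h\phi|\le\ell|t|^3/3\le2.7^{3/2}/3<\pi/2$, as required. ∎

## 3. Signs at the sample points

Let $p$ be the least integer greater than $\ell/3$, except that we take $p=\ell/3$ when $3$ divides both $\ell$ and $D$. There are two kinds of *sample point* $\theta=m\pi/a$, with $m\in\mathbb Z$. Each comes with auxiliary numbers $b$ and $s$.

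| kind | range of $m$ | location of $\theta$ | $a$ | $b$ | $s$ |
|---|---|---|---|---|---|
| upper | $p\le m<\ell/2$ | $[\pi/3,\pi/2)$ | $\ell$ | $D$ | $r$ |
| lower | $D/4\le m<D/3$ | $[\pi/4,\pi/3)$ | $D$ | $\ell$ | $1/r$ |

There is always an upper sample point. There may be no lower one.

Divide (2) by $(-1)^mr^\ell$ at an upper point, and by $(-1)^mr^{k+\ell}$ at a lower point. In both cases the result is $2M+R$, where
$$\begin{aligned}M&=(-1)^m\big(\cos a\theta+s^b\cos(a+b)\theta+s^{a+b}\cos b\theta\big)\\ &=1+\big(1+(-1)^ms^a\big)\,s^b\cos b\theta\end{aligned} \tag{4}$$
and
$$(-1)^mR=\begin{cases}\varepsilon_\ell+r^D\varepsilon_k+r^k\eta&\text{at an upper point},\\ r^{-k}\varepsilon_\ell+r^{-\ell}\varepsilon_k+\eta&\text{at a lower point}.\end{cases} \tag{5}$$

**Lemma 3.** *At every sample point, $M>0.18$.*

*Proof.* If $\theta=\pi/3$, then $6$ divides $a$ and $b$ by the choice of $p$. So $m$ is even and $M=3$.

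Otherwise put $u=|\theta-\pi/3|$. Then $au=\frac\pi3|3m-a|\ge\frac\pi3$. The function $\log r$ vanishes at $\theta=\pi/3$ and has derivative $-\tan\theta\le-1$. Hence $s\le e^{-u}$, and in particular
$$s^a\le e^{-\pi/3}. \tag{6}$$
Since $b\ge 0$ is even,
$$\cos b\theta\ge\cos\tfrac{b\pi}3-bu\ge-\tfrac12-bu\ge-e^{bu-1/2}.$$
Thus $s^b\cos b\theta\ge-e^{-1/2}$, and $M\ge1-(1+e^{-\pi/3})e^{-1/2}>0.18$. ∎

**Proposition 4.** *There is an effective $L$ such that, for $k\ge\ell\ge L$, we have $(-1)^mf(z)>0$ at every sample point.*

*Proof.* Put $\tau=44/(\ell-2)$. By Lemma 1, $r^2\sigma_k\le r^2\sigma_\ell\le\tau$.

At a lower point $r>1$, so (3) and (5) give $|R|\le6\tau+\tau^2$.

At an upper point $r\le1$, so $r^k|\eta|\le r^4|\eta|\le4\tau+\tau^2$. Lemma 2 gives $(-1)^m\varepsilon_\ell\ge-\beta$. The remaining term $r^D\varepsilon_k$ equals $\varepsilon_\ell$ if $D=0$, and has absolute value at most $\tau$ if $D\ge2$.

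In all cases, therefore,
$$2M+R>0.36-6\tau-\tau^2-2\ell^2\big(1+1.8\,\ell^{-2/3}\big)^{2-\ell/2}.$$
The right side is an explicit function of $\ell$ alone, and it tends to $0.36$ as $\ell\to\infty$. ∎

## 4. Proof of the Theorem

Assume the conclusion of Proposition 4. In particular, $f$ is not identically zero.

Let $q$ be the largest index $m$ of a lower sample point. If there is none, put $q=\lceil D/4\rceil$, and note that then $q\ge D/3$. The following zeros contribute to the valence formula.

- The cusp contributes $1$.
- Sign changes between consecutive upper points contribute $\ell/2-1-p$.
- Sign changes between consecutive lower points contribute $q-\lceil D/4\rceil$.
- The point $i$ contributes $\lceil D/4\rceil-D/4$. Indeed, if $D\equiv2\pmod4$, then the weight $2\ell+D$ is $2$ modulo $4$, and so $f(i)=0$.

Subtracting these from the total $(2\ell+D)/12$ leaves
$$\delta:=\Big(p-\frac\ell3\Big)+\Big(\frac D3-q\Big)=\frac13\operatorname{ord}_\rho f+N, \tag{7}$$
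where $N\ge0$ is the weighted number of zeros away from $\rho$ not yet counted. It is an integer, since it lies in both $\frac12\mathbb Z$ and $\frac13\mathbb Z$.

Each bracket in (7) is at most $1$. If the first equals $1$, then $3\nmid D$ by the choice of $p$, so the second is not an integer. Hence $\delta<2$. If there is no lower sample point, the second bracket is at most $0$, and the same reasoning gives $\delta<1$.

Suppose that $f$ has a zero in the interior of $\mathcal F$. Then $N=1$, and this zero accounts for all of $N$. Also $\delta\ge1$, so lower sample points exist. Consider the interval
$$\frac{q\pi}D\le\theta\le\frac{p\pi}\ell$$
between the last lower point and the first upper point. None of the zeros listed above lies in it, so $f$ can vanish there only at $\rho$. On this interval $f$ is real analytic, with signs $(-1)^q$ and $(-1)^p$ at the ends. Therefore
$$\operatorname{ord}_\rho f\equiv p-q\pmod2.$$
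But (7) with $N=1$ gives
$$\operatorname{ord}_\rho f=3(p-q)+(D-\ell)-3\equiv p-q+1\pmod 2 .$$
This contradiction proves the Theorem. ∎

**Remark.** Since $N\le1$, there is exactly one zero between consecutive sample points of the same kind, and it is simple. This determines the numbers of zeros on the arc and on the side up to a single zero. The finer results of [RVY] also say which of the two carries that zero. That question is separate from the Theorem, and we do not treat it.

## 5. Complement: one may take $L=10$

Section 4 used only the signs at the sample points. So it suffices to check that $2M+R>0$ whenever $\ell\ge10$.

Write $\sigma_n=\sigma_n'+\sigma_n''$, separating the terms with $c=1$ from those with $c\ge2$. By (1),
$$\sigma_n'=2\sum_{d\ge1}\big(1+d(d+1)r^2\big)^{-n/2}.$$
For $c\ge2$, bound the sum over $d$ of the unimodal function $|cz+d|^{-10}$ by its maximum plus its integral. Since $\int_{\mathbb R}(1+t^2)^{-5}dt=35\pi/128<0.86$, this gives
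$$\sigma_{10}''\le\Big(\frac{|z|}y\Big)^{10}\sum_{c\ge2}\frac{1+0.86\,cy}{c^{10}}\le\Big(\frac{|z|}y\Big)^{10}\,\frac{1+2y}{1000}. \tag{8}$$

### Sample points with $|z|^2\le2$

By (1), $\sigma_{10}$ is a convex function of $r^2\in[\frac12,2]$. At the endpoints, (8) gives
$$\begin{aligned}\sigma_{10}&\le2(5^{-5}+13^{-5}+\cdots)+0.064<0.08&&(r^2=2),\\ \sigma_{10}&\le2(2^{-5}+4^{-5}+7^{-5}+\cdots)+0.008<0.08&&(r^2=\tfrac12).\end{aligned}$$
Hence $\sigma_k\le\sigma_\ell<0.08$ and $|\eta|<0.33$ throughout this range.

- At a lower point, $D\ge4$ and every $x_v\ge1$, so $\sigma_k\le\sigma_\ell/4$. Thus $|R|\le3\sigma_\ell+3\sigma_k+\sigma_k\sigma_\ell<0.31$.
- At an upper point other than $\pi/3$, (6) gives $|R|<0.16+0.33\,e^{-\pi/3}<0.28$.
- At $\pi/3$, we have $|R|<0.49$ and $M=3$.

In each case $|R|<2M$, by Lemma 3.

### Sample points with $|z|^2>2$

These are upper points. Here $(|z|/y)^{10}<(8/7)^5<2$, so (8) gives $\sigma_{10}''\le(1+2|z|)/500$. The inequality $(1+x)^5\ge10x$ gives
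$$r^2\sigma_{10}'\le\frac15\sum_{d\ge1}\frac1{d(d+1)}=\frac15 .$$
Since $r^2<\frac12$, it follows that
$$r^2\sigma_{10}<0.21,\qquad r^k|\eta|\le r^{10}(4\sigma_{10}+\sigma_{10}^2)<0.06 .$$

It remains to bound $\beta$. By Lemma 1 and $|z|\le\ell/6$, the terms with $c\ge2$ contribute at most
$$2^{5-\ell/2}\sigma_{10}''\le2^{5-\ell/2}\,\frac{1+\ell/3}{500}<0.01.$$
For $c=1$, the numbers $\sqrt{x_v}=r\sqrt{d(d+1)}$ with $d\ge1$ are at least $r\ge6/\ell$ apart, and each occurs twice. By integral comparison, these terms contribute at most
$$2(1+\xi)^{-\ell/2}+\frac\ell3\int_{\sqrt\xi}^\infty\frac t{\sqrt\xi}\,(1+t^2)^{-\ell/2}dt
=2(1+\xi)^{-\ell/2}\Big(1+\frac{\ell(1+\xi)}{6(\ell-2)\sqrt\xi}\Big).$$
Put $\lambda=\ell^{1/3}>2.15$. Then $\xi=1.8/\lambda^2<0.4$, so $\log(1+\xi)\ge\xi/1.2$. The last display is therefore at most $(2+\lambda/2)e^{-3\lambda/4}$. This decreases in $\lambda$ and is less than $0.62$ at $\lambda=2.15$. Hence $\beta<0.63$.

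Now apply (4), (5) and Lemma 2.

- If $D\ge2$, then $2M\ge2-2r^2(1+r^{10})>31/32$, while $R>-0.63-0.21-0.06=-0.9$.
- If $D=0$, then $2M\ge2$, while $R>-2(0.63)-0.06=-1.32$.

So $2M+R>0$ at every sample point, and the Theorem holds with $L=10$. ∎

## References

[BMRSX] M. Bohanek, O. McGinty, E. Ross, Y. Su and H. Xue, *Interlacing for zeros of the Serre derivative of Eisenstein series*, arXiv:2608.15248.

[Cl] Ph.D. dissertation supervised by H. Xue, Clemson University, August 2023, All Dissertations no. 3385, https://open.clemson.edu/all_dissertations/3385.

[GO] S. Gun and J. Oesterlé, *Critical points of Eisenstein series*, Mathematika 68 (2022); arXiv:2001.10457.

[RS] F. K. C. Rankin and H. P. F. Swinnerton-Dyer, *On the zeros of Eisenstein series*, Bull. London Math. Soc. 2 (1970), 169–170.

[RVY] S. Reitzes, P. Vulakh and M. P. Young, *Zeros of certain combinations of Eisenstein series*, Mathematika 63 (2017); arXiv:1603.01306.

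[Se] J.-P. Serre, *A Course in Arithmetic*, Graduate Texts in Mathematics 7, Springer, 1973.

[XZ] H. Xue and D. Zhu (2021), result on $\ell=4,6,8$, cited as quoted in [BMRSX, §1] and [Cl].
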